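\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.15in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\diam}{diam}
\newcommand{\e}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\Xb}{\overline X_\rho}

\title[A short proof of doubling and Poincar\'e inequalities]{A short proof of the doubling and Poincar\'e inequalities for uniformized measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bj\"orn, Bj\"orn and Shanmugalingam, and in greater generality Butler, proved that uniformizing a Gromov hyperbolic space turns local doubling and local Poincar\'e inequalities into global ones. We give a short proof from the definitions. It rests on one observation: up to bounded factors, every ball of the uniformized space behaves like a ball centred at the base point. The proof treats distance functions and Busemann functions together, and uses neither the Gromov boundary nor the theory of uniform spaces. It also removes the hypothesis of rough starlikeness and lowers the explicit threshold for the exponent.
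\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Setting}
Let $(X,d)$ be an unbounded proper geodesic space whose geodesic triangles are $\delta$-thin. We write $|xy|=d(x,y)$, $[x,y]$ for a geodesic, and $B(x,r)$ for an open $d$-ball. Up to an additive constant, let $b$ be either a distance function $b(x)=|ox|$ or the Busemann function $b(x)=\lim_{t\to\infty}(|x\sigma(t)|-t)$ of a geodesic ray $\sigma$. In both cases $b$ is $1$-Lipschitz. For $\e,\beta>0$ and a Borel measure $\mu$ on $X$ put
\[
\rho=e^{-\e b},\qquad d_\rho(x,y)=\inf_\gamma\int_\gamma\rho\,ds,\qquad d\nu=e^{-\beta b}\,d\mu,
\]
where $\gamma$ ranges over the rectifiable curves from $x$ to $y$. Let $X_\rho=(X,d_\rho)$, let $\Xb$ be its completion, and set $\nu(\Xb\setminus X)=0$.

We make two standing assumptions. The first is the Gehring--Hayman inequality:
\begin{equation}\tag{GH}\label{GH}
\int_{[x,y]}\rho\,ds\le M\,d_\rho(x,y)\qquad\text{for every geodesic }[x,y].
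\end{equation}
It holds with $M=20$ whenever $\e\le\e_0(\delta)$ \cite[Theorem 5.1]{BHK}.\footnote{This is the definition of a GH-density in \cite{Bu20}, and the one used in \cite{Bu}. In the display \cite[(1.7)]{Bu} length and distance are interchanged by a misprint, which makes the condition vacuous. It cannot be omitted: in the hyperbolic upper half-plane with $b=-\log y$ and $\e=2$, the strip $1<y<2$ is $d_\rho$-bounded and has infinite $\nu$-measure for every $\beta$.} The second is that $\mu$ is positive and finite on balls and uniformly locally doubling:
\[
\mu(B(x,2r))\le C_\mu\,\mu(B(x,r))\qquad(x\in X,\ 0<r\le R_0).
\]

A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every rectifiable curve $\gamma$ with endpoints $x,y$. The \emph{$p$-Poincar\'e inequality} with dilation $\lambda\ge1$, where $1\le p<\infty$, holds for $\mu$ on a ball $B$ if
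\begin{equation}\tag{PI}\label{PI}
\fint_B|u-u_B|\,d\mu\le C_{\rm PI}\diam(B)\Bigl(\fint_{\lambda B}g^p\,d\mu\Bigr)^{1/p}
\end{equation}
for every $u$ that is integrable on balls and every upper gradient $g$ of $u$. Here $u_B=\fint_Bu\,d\mu$ is the mean value.

\begin{theorem}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that
\begin{equation}\label{growth}
\mu(B(x,R))\le Ae^{\theta R}\mu(B(x,R_0))\qquad(x\in X,\ R>0).
\end{equation}
If $\beta>\theta$, then $\nu$ is doubling on $X_\rho$ and on $\Xb$, with constant depending only on $\delta,\e,M,\beta,R_0,C_\mu,A,\theta$. Moreover, \eqref{growth} always holds with
\[
A=C_\mu^3,\qquad\theta=\theta_0:=\frac{12\log C_\mu}{5R_0}.
\]
\item[(b)] Let $\beta>0$ be any exponent for which $\nu$ is doubling on $\Xb$, with constant $C_\nu$. Suppose that \eqref{PI} holds for $\mu$ on all $d$-balls of radius at most $R_0$. Then the $p$-Poincar\'e inequality holds for $\nu$ on all balls of $X_\rho$ and of $\Xb$, with constants depending only on $\delta,\e,M,\beta,R_0,C_\mu,C_\nu,C_{\rm PI},\lambda,p$. The dilation can be taken to be $1$.
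\end{enumerate}
\end{theorem}

If the two local hypotheses in (b) come with different radii, take $R_0$ to be the smaller one.

\subsection*{Previous results}
The deformation $X_\rho$ is due to Bonk, Heinonen and Koskela \cite{BHK} for distance functions, and to Butler \cite{Bu20} and Zhou, Ponnusamy and Rasila \cite{ZPR} for Busemann functions. Bj\"orn, Bj\"orn and Shanmugalingam \cite[Theorem 1.1]{BBS} proved the doubling and Poincar\'e inequalities when $X$ is roughly starlike, $b$ is a distance function, $\e\le\e_0(\delta)$ and $\beta>17\log C_\mu/(3R_0)$. Butler \cite[Theorems 1.2 and 1.3]{Bu} extended this to both kinds of $b$ and to every $\e$ satisfying \eqref{GH}, still for roughly starlike $X$. His first theorem gives doubling for $\beta\ge\beta_0(R_0,C_\mu)$, and his second is statement (b). Roughly starlike spaces are unbounded, so the Theorem contains both, with $\beta_0=\theta_0+1$. His sharp result for cocompact manifolds \cite[Theorem 1.4]{Bu} is deduced in Section~\ref{sec:compl}.

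The proof in \cite{Bu} follows \cite{BBS} and is the only one I know in this generality. From \cite{Bu20} it imports the uniformity of $X_\rho$, the identification of its boundary, and two-sided estimates for $d_\rho$ and for the distance to the boundary. Doubling is obtained through a corkscrew lemma, three lemmas on the measure of sub-Whitney balls, a criterion for boundary balls, and a layer-by-layer covering of those balls. The Poincar\'e inequality is proved on sub-Whitney balls and then globalized by an unbounded version of a theorem on uniform spaces \cite[Proposition 6.3]{BBS}. Later work on related deformations globalizes by means of chains of balls, Lebesgue points and level-set estimates; see \cite{KRST}.

\subsection*{What is new}
The main contribution is the proof, which uses none of these results. Take $\e=1$. If $b$ is the distance from $z$, then $\rho(y)=\rho(z)e^{-|zy|}$ exactly. We show that \emph{every} ball of $\Xb$ has an approximate centre $z$ for which this identity holds on the ball up to a bounded factor. Doubling then reduces to estimating $\int e^{-\beta|zy|}\,d\mu(y)$. The Poincar\'e inequality follows by summing the local inequality along the geodesics from $z$, over $d$-balls of a single radius. That argument is the same for small and large balls, for interior and boundary centres, and for bounded and unbounded $X_\rho$.

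The distance to the boundary never appears, and this is why rough starlikeness can be dropped. In addition, the constant $17/3$ improves to $12/5$, and the sharp cocompact result no longer needs its own doubling argument.

Several ingredients have precedents. Lemmas~\ref{metric} and~\ref{defect} replace the Gromov product estimates \cite[Lemma 4.10]{BHK} and \cite[Lemma 4.7]{Bu20}, and Lemma~\ref{centre} replaces the corkscrew lemma \cite[Lemma 4.8]{BBS}. Lemma~\ref{exp} is a standard covering argument; compare \cite[Lemma 3.5]{BBS}. Lemma~\ref{chain} is the easy $L^1$ case of the classical chaining method of Boman and Jerison; see \cite{J,HK}. All five lemmas are proved in full.

\subsection*{Conventions}
Replacing $d,b,\beta$ by $\e d,\e b,\beta/\e$ multiplies $d_\rho$ by $\e$, leaves $\nu$ and $M$ unchanged, and replaces $\delta,R_0,\theta$ by $\e\delta,\e R_0,\theta/\e$. So \emph{we assume $\e=1$}. Thus $\rho=e^{-b}$ and $d\nu=\rho^\beta d\mu$. The constants in $\lesssim$ and $\asymp$ depend only on the parameters listed in the part of the Theorem being proved.

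\section{Every ball is almost centred at a base point}

Define the \emph{defect}
\[
D(x,y)=|xy|+b(x)-b(y),\qquad\text{so that}\qquad\rho(y)=\rho(x)\,e^{D(x,y)-|xy|}.
\]
Clearly $0\le D(x,y)\le2|xy|$, and $D(x,y)=D(x,w)+D(w,y)$ for $w\in[x,y]$. In particular, passing to a subsegment does not increase the defect.

If $b$ is a distance function based at $o$, then $D(o,x)=0$ for all $x$. If $b$ is the Busemann function of $\sigma$, then $D(\sigma(t),x)\to0$ for all $x$, and $\rho(\sigma(t))\to\infty$, as $t\to\infty$. This is all we use about the form of $b$.

\begin{lemma}\label{metric}
For $x,y\in X$ we have $|\rho(x)-\rho(y)|\le d_\rho(x,y)$ and
\begin{equation}\label{two}
1-e^{-|xy|}\le\frac{d_\rho(x,y)}{\rho(x)}\le e^{D(x,y)}\bigl(1-e^{-|xy|}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Along a unit speed curve $\gamma$ from $x$ to $y$ we have $|(\rho\circ\gamma)'|\le\rho\circ\gamma$ a.e., and $\rho(\gamma(t))\ge\rho(x)e^{-t}$. If $\gamma$ is a geodesic, then also $\rho(\gamma(t))\le\rho(x)e^{D(x,y)-t}$. Integrate these three inequalities.
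\end{proof}

By \eqref{two}, $d$ and $d_\rho$ induce the same topology, and $d_\rho(x,y)/|xy|\to\rho(x)$ as $y\to x$. So arc length in $X_\rho$ is $\rho\,ds$. We measure radii in units of $\rho$ and write
\[
Q(x,s)=\{y\in X:d_\rho(x,y)<s\rho(x)\}.
\]
From \eqref{two} and $D(x,y)\le2|xy|$ we get
\begin{equation}\label{incl}
B(x,s/3)\subset Q(x,s)\quad(s\le1),\qquad Q(x,s)\subset B(x,2s)\quad(s\le\tfrac12).
\end{equation}
From the first assertion of Lemma~\ref{metric} we get
\begin{equation}\label{trans}
y\in Q(x,s)\quad\Longrightarrow\quad\rho(y)\le(1+s)\rho(x)\ \text{ and }\ Q(y,s')\subset Q(x,s+s'+ss').
\end{equation}

\begin{lemma}\label{centre}
For every ball $\B$ of $\Xb$ there are $z\in X$ and $s\in(0,1]$ such that
\[
Q(z,s)\subset\B\qquad\text{and}\qquad2\B\cap X\subset Q(z,11s).
\]
\end{lemma}

\begin{proof}
Let $\B$ have radius $4t$, and pick $x\in X$ at distance less than $t$ from its centre. If some $z\in X$ has $\rho(z)\ge t$ and $d_\rho(z,x)\le2t$, then $s=t/\rho(z)$ works, by the triangle inequality.

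If $\rho(x)\ge t$, take $z=x$. If $\rho(x)<t$ and some point $o$ has $\rho(o)\ge t$ and $D(o,x)\le\log2$, take $z\in[o,x]$ with $\rho(z)=t$. Then $d_\rho(z,x)\le2t$ by \eqref{two}.

In the only remaining case, $b$ is a distance function whose base point $o$ has $\rho(o)<t$. Then $X=Q(o,1)$ by \eqref{two}. So $X$ has $d_\rho$-diameter less than $2t$ and lies in $\B$. Take $z=o$ and $s=1$.
\end{proof}

The next lemma is the only place where hyperbolicity and \eqref{GH} are used. Put
\[
c=4\delta+2+2\log(1+11M),\qquad L=11e^c.
\]

\begin{lemma}\label{defect}
If $s\le1$ and $y\in Q(z,11s)$, then $D(z,y)\le c$. Consequently
\begin{gather}
\rho(y)\le e^c\rho(z)e^{-|zy|},\label{decay}\\
w\in Q(z,Ls)\quad\text{and}\quad y\in Q(w,Ls)\qquad\text{for all }w\in[z,y].\label{john}
\end{gather}
\end{lemma}

\begin{proof}
Choose $o$ with $D(o,y)\le1$ and $D(o,z)\le1$. The closed $\delta$-neighbourhoods of $[o,y]$ and $[o,z]$ cover the connected set $[z,y]$, and both meet it. So some $m\in[z,y]$ lies in both. Then $|om|+|my|\le|oy|+2\delta$, which says that $D(o,m)+D(m,y)\le D(o,y)+2\delta$. Hence $D(m,y)\le2\delta+1$, and likewise $D(m,z)\le2\delta+1$. By Lemma~\ref{metric} and \eqref{GH},
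\[
\rho(m)\le\rho(z)+d_\rho(z,m)\le\rho(z)+Md_\rho(z,y)\le(1+11M)\rho(z).
\]
Therefore
\[
D(z,y)=D(z,m)+D(m,y)=D(m,z)+2\log\frac{\rho(m)}{\rho(z)}+D(m,y)\le c.
\]
This gives \eqref{decay}. For $w\in[z,y]$, the upper bound in \eqref{two} shows that $d_\rho(z,w)/\rho(z)$ and $d_\rho(w,y)/\rho(w)$ are at most $e^c(1-e^{-|zy|})$. By the lower bound in \eqref{two}, this is less than $11e^cs$.
\end{proof}

\section{Doubling}

\begin{lemma}\label{exp}
Inequality \eqref{growth} holds with $A=C_\mu^3$ and $\theta=\theta_0$.
\end{lemma}

\begin{proof}
Put $a=R_0/4$ and $f(R)=\mu(B(x,R))$. Let $V$ be a maximal $2a$-separated subset of $B(x,R)$. The balls $B(v,a)$, $v\in V$, are disjoint and lie in $B(x,R+a)$. Since $X$ is geodesic, the balls $B(v,8a)$ cover $B(x,R+6a)$. Doubling three times gives $f(R+6a)\le C_\mu^3f(R+a)$ for every $R>0$. Iterating this $n=\lceil R/(5a)\rceil$ times yields
\[
f(R)\le f(R_0+5an)\le C_\mu^{3n}f(R_0)\le C_\mu^3e^{\theta_0R}f(R_0).\qedhere
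\]
\end{proof}

Together with local doubling, this gives
\begin{equation}\label{loc}
\mu(B(x,R))\lesssim\mu(B(x,r))\qquad\text{whenever }R\lesssim1\text{ and }R\lesssim r.
\end{equation}

\begin{proof}[Proof of part \textup{(a)}]
Given a ball $\B$ of $\Xb$, take $z,s$ from Lemma~\ref{centre}. By \eqref{decay},
\[
\nu(2\B)\lesssim\rho(z)^\beta\int_{Q(z,11s)}e^{-\beta|zy|}\,d\mu(y).
\]
If $s\le1/22$, the integral is at most $\mu(B(z,22s))$, by \eqref{incl}. If $s>1/22$, we bound it by
\[
\int_Xe^{-\beta|zy|}\,d\mu(y)=\beta\int_0^\infty e^{-\beta R}\mu(B(z,R))\,dR\le\frac{A\beta}{\beta-\theta}\,\mu(B(z,R_0)).
\]
In both cases it is $\lesssim\mu(B(z,s/3))$, by \eqref{loc}. Since $B(z,s/3)\subset\B$ and $\rho\asymp\rho(z)$ on $B(z,s/3)$,
\[
\nu(2\B)\lesssim\rho(z)^\beta\mu(B(z,s/3))\lesssim\nu(\B).
\]
This also shows that $0<\nu(\B)<\infty$. The balls of $X_\rho$ are of the form $\B\cap X$, so $\nu$ is doubling there too.
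\end{proof}

\section{The Poincar\'e inequality}

\begin{lemma}\label{chain}
In a metric space with a Borel measure $\nu$, let $u$ and $g\ge0$ be measurable functions, and let $E\subset F$ be Borel sets of finite positive measure. Join each $y\in E$ to a fixed point $z$ by a curve $\gamma_y$. Let $B_v\subset B_v^*\subset F$, $v\in V$, be countably many open sets of positive measure such that the $B_v$ cover all these curves. Suppose that, for some $N\ge1$ and $t>0$:
\begin{enumerate}
\item[(i)] no point lies in more than $N$ of the sets $B_v^*$;
\item[(ii)] $\{y\in E:\gamma_y\text{ meets }B_v\}$ lies in a Borel set $S_v$ with $\nu(S_v)\le N\nu(B_v)$;
\item[(iii)] there are real numbers $u_v$ such that, whenever $B_{v'}$ meets $B_v$ (including $v'=v$),
\[
\fint_{B_{v'}}|u-u_v|\,d\nu\le\omega_v:=t\Bigl(\fint_{B_v^*}g^p\,d\nu\Bigr)^{1/p}.
\]
\end{enumerate}
Then
\[
\int_E|u-u_E|\,d\nu\le6N^2t\,\nu(F)\Bigl(\fint_Fg^p\,d\nu\Bigr)^{1/p}.
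\]
\end{lemma}

\begin{proof}
If $B_v$ meets $B_{v'}$, averaging over $B_{v'}$ gives $|u_v-u_{v'}|\le\omega_v+\omega_{v'}$. Fix $v_0$ with $z\in B_{v_0}$, and let $y\in E$. Since $\gamma_y$ is connected, there is a finite chain of distinct sets $B_v$, each meeting $\gamma_y$ and the next set, that leads from $B_{v_0}$ to a set containing $y$. Hence
\[
|u(y)-u_{v_0}|\le\sum_v|u(y)-u_v|\,\mathbf 1_{B_v}(y)+2\sum_v\omega_v\mathbf 1_{S_v}(y).
\]
Integrate, use (ii) and (iii), and apply H\"older's inequality for sums:
\[
\int_E|u-u_{v_0}|\,d\nu\le3N\sum_v\nu(B_v^*)\,\omega_v\le3Nt\Bigl(\sum_v\nu(B_v^*)\Bigr)^{1-1/p}\Bigl(\sum_v\int_{B_v^*}g^p\,d\nu\Bigr)^{1/p}.
\]
By (i), the last two sums are at most $N\nu(F)$ and $N\int_Fg^p\,d\nu$. Replacing $u_{v_0}$ by $u_E$ costs at most a factor $2$.
\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
Let $u$ be $\nu$-integrable on the balls of $X_\rho$, with upper gradient $g$ in $X_\rho$. If $u$ and $g$ are given on $\Xb$, restrict them to $X$; this changes no integral. Then $u$ is $\mu$-integrable on $d$-balls, and $g\rho$ is an upper gradient of $u$ in $(X,d)$.

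Let $\B$ be a ball of $\Xb$, and take $z,s$ from Lemma~\ref{centre}. We apply Lemma~\ref{chain} in $X$ with
\[
E=\B\cap X,\qquad F=Q(z,3Ls),\qquad\gamma_y=[z,y].
\]
Put $a=s\min\{1,R_0\}/(9\lambda)$. Let $V$ be a maximal $a$-separated subset of $\bigcup_{y\in E}\gamma_y$ in the metric $d$, and set
\[
B_v=B(v,a),\qquad B_v^*=B(v,3\lambda a).
\]
The $B_v$ cover the curves. The balls $B(v,a/2)$ are disjoint and have positive measure, so $V$ is countable. We have $B_v^*\subset Q(v,s)$ by \eqref{incl} and $v\in Q(z,Ls)$ by \eqref{john}. So \eqref{trans} gives $B_v^*\subset F$ and $\rho(v)\lesssim\rho(z)$. We check the three conditions with $N\lesssim1$ and $t\lesssim s\rho(z)$.

(i) If $x\in B_v^*$, then $B(v,a/2)\subset B(x,4\lambda a)\subset B(v,7\lambda a)$. By \eqref{loc}, each of these disjoint balls $B(v,a/2)$ carries a fixed fraction of $\mu(B(x,4\lambda a))$. So their number is bounded.

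(ii) If $w\in\gamma_y\cap B_v$, then $w\in Q(v,s)$, and $y\in Q(w,Ls)$ by \eqref{john}. So $y\in S_v:=Q(v,3Ls)$ by \eqref{trans}. Since $B_v\supset Q(v,a/2)$ by \eqref{incl} and $a\asymp s$, the doubling of $\nu$ gives $\nu(S_v)\lesssim\nu(B_v)$.

(iii) Let $u_v$ be the $\mu$-mean of $u$ on $B(v,3a)$. If $B_{v'}$ meets $B_v$, then $B_{v'}\subset B(v,3a)\subset B(v',5a)$. Also $3a\le R_0$, and $\rho\asymp\rho(v)$ on $B_v^*$. Thus \eqref{loc} and \eqref{PI} give
\begin{align*}
\fint_{B_{v'}}|u-u_v|\,d\nu&\lesssim\fint_{B(v,3a)}|u-u_v|\,d\mu\\
&\lesssim a\Bigl(\fint_{B_v^*}(g\rho)^p\,d\mu\Bigr)^{1/p}\lesssim s\rho(z)\Bigl(\fint_{B_v^*}g^p\,d\nu\Bigr)^{1/p}.
\end{align*}

Finally, as $X$ is unbounded and geodesic, there is a point $y$ with $|zy|=s/4$. Both $z$ and $y$ lie in $E$, so \eqref{two} gives $\diam_\rho E\ge(1-e^{-s/4})\rho(z)\ge s\rho(z)/5$. Hence $t\lesssim\diam_\rho E$, and $E\subset F\subset\Lambda\B$ with $\Lambda=1+30L$. Lemma~\ref{chain} and the doubling of $\nu$ now yield
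\begin{equation}\label{final}
\fint_\B|u-u_\B|\,d\nu\lesssim\diam_\rho(\B\cap X)\Bigl(\fint_{\Lambda\B}g^p\,d\nu\Bigr)^{1/p}.
\end{equation}
This is the $p$-Poincar\'e inequality on both $X_\rho$ and $\Xb$. The dilation is reduced to $1$ in the next section.
\end{proof}

Theorems 1.2 and 1.3 of \cite{Bu} are now proved as stated there.

\section{Two complements}\label{sec:compl}

\subsection*{Dilation $1$}
It is classical that the dilation can be removed in a doubling length space \cite{J,HK}. For completeness, we deduce this from Lemma~\ref{chain}. We work in the length space $\Xb$, with balls $\B(\cdot,\cdot)$, and extend $u$ and $g$ from $X$ by zero. Let $\B=\B(\xi,r)$. We may assume $r\le2\diam_\rho\B$: this follows from connectedness if $\B\ne\Xb$, and otherwise we can decrease $r$ without changing the set. Since $X$ is dense, $\diam_\rho\B=\diam_\rho(\B\cap X)$.

For $v\in\B$ put
\[
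h(v)=\frac{r-d_\rho(\xi,v)}{30\Lambda},\qquad B_v=\B(v,3h(v)),\qquad B_v^*=5\Lambda B_v.
\]
Then $B_v^*\subset\B$, and $\frac12h(v)\le h\le\frac32h(v)$ on $B_v^*$. If $B_{v'}$ meets $B_v$, then $|h(v)-h(v')|\le(h(v)+h(v'))/10$. Hence $\frac12h(v)\le h(v')\le2h(v)$ and $B_{v'}\subset5B_v$.

Choose a maximal disjoint family of balls $\B(v,h(v))$, indexed by $V\subset\B$. The corresponding $B_v$ cover $\B$, and (i) follows from disjointness and doubling as before. Condition (iii), with $u_v=u_{5B_v}$ and $t\lesssim r$, follows from doubling and \eqref{final} applied to $5B_v$. For (ii), join $\xi$ to each $y\in\B$ by a curve $\gamma_y$ of length less than $r$. If $w\in\gamma_y\cap B_v$, then
\[
d_\rho(w,y)<r-d_\rho(\xi,w)=30\Lambda h(w)\le45\Lambda h(v),
\]
so $S_v=16\Lambda B_v$ works. Lemma~\ref{chain} with $E=F=\B$ gives \eqref{final} with $\B$ in place of $\Lambda\B$.\qed

\subsection*{Cocompact actions}
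Suppose that a group acts cocompactly on $X$ by $\mu$-preserving isometries. Fix $x_0\in X$ and let
\[
h_X=\limsup_{R\to\infty}\frac{\log\mu(B(x_0,R))}{R}.
\]
Every $x\in X$ can be moved to within a fixed distance $\Delta$ of $x_0$. Hence $\mu(B(x,R))\le\mu(B(x_0,R+\Delta))$, and $\inf_x\mu(B(x,R_0))>0$ by Lemma~\ref{exp}. So for every $\theta>h_X$, inequality \eqref{growth} holds with some $A$. By part (a), $\nu$ is doubling for every $\beta>h_X$. The action need not be discrete.

In particular, let $X$ be a complete simply connected Riemannian manifold with sectional curvatures at most $-1$ and a cocompact isometric action, and let $\mu$ be its volume. Small balls are uniformly bi-Lipschitz to Euclidean balls, so $\mu$ is uniformly locally doubling and satisfies a uniformly local $1$-Poincar\'e inequality. In a complete CAT$(-1)$ space, \eqref{GH} holds for $\e=1$ and every $b$, with a universal constant $M$ \cite[Theorem 1.10]{Bu20}. Thus for $\e=1$ and every $\beta>h_X$, the measure $\nu$ is doubling and satisfies a $1$-Poincar\'e inequality on $X_\rho$ and $\Xb$, with constants independent of $b$. This is \cite[Theorem 1.4]{Bu}.

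\end{document}
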